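\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}

\title{A Short Proof of the Regret Bound for Finite Continuum-Armed Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent pulls $T$ out of $N$ arms, each at most once, and the mean reward of an arm is an unknown function of a covariate in $[0,1]$. Gaucher (2020) proved that, under a weak Lipschitz condition and a margin condition, the algorithm UCBF has regret $O(N^{1/3}\log(N)^{4/3})$ with high probability. We give a short proof of this theorem for the same algorithm with the same parameters. Every mistaken pull is compared with the best arm that is never pulled, after which the regret is bounded by a harmonic sum. The only outside result used is Hoeffding's inequality. The proof gives an explicit constant and needs no restriction on the ratio $T/N$.
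\end{abstract}

\section{Introduction}

\subsection{Motivations}

In many allocation problems a candidate can be served only once: a patient receives a scarce treatment, or a user is shown an advertisement. The agent must then learn about a candidate from the outcomes of similar ones. Gaucher \cite{G} introduced the following model for this situation.

\medskip
\noindent\textbf{The Finite Continuum-Armed Bandit (F-CAB) problem.}
The agent sees the covariates $a_1,\dots,a_N\in[0,1]$ of $N$ arms and pulls $T<N$ distinct arms, one after another. Pulling arm $i$ reveals a reward $y_i\in[0,1]$. Given the covariates, the rewards are independent and $y_i$ has mean $m(a_i)$, where $m:[0,1]\to[0,1]$ is measurable and unknown.

\medskip
The main theorem of \cite{G} says that an upper confidence bound (UCB) strategy, run on a partition of $[0,1]$ into intervals, has regret of order $N^{1/3}$ up to logarithmic factors. For $T$ proportional to $N$, this is below the rate $T^{1/2}$ of continuum-armed bandits with reusable arms \cite{AOS}. Our purpose is to give a direct proof of this theorem.

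\subsection{Related work}

The only earlier proof we know is the original one, which goes through thirteen lemmas (Lemmas 1--13 of \cite{G}). It introduces an oracle for the discretized problem and locates the last interval that this oracle uses. It then splits the regret into four terms and groups the intervals dyadically by gap. Its most delicate step, Lemma 12, shows by contradiction that the algorithm empties every interval whose mean is sufficiently high.

We use instead an exchange argument known for bandits with finitely many arms. Slivkins \cite{S} analyses UCB with per-arm budgets by comparing it with the best arm that it does not exhaust. Seznec et al.\ \cite[Section 4.1]{SLCLV} bound the regret in rotting bandits by comparing each excess pull with the largest mean still available at the end. Neither paper involves covariates.

Two further ingredients are standard. The bound on the number of pulls of an inferior interval is that of Auer, Cesa-Bianchi and Fischer \cite{ACF}. Sorting the cells of a partition in order to apply a margin condition is a device used by Rigollet and Zeevi \cite{RZ}. Our three lemmas are variants of the elementary estimates in Lemmas 2, 4, 7 and 8 of \cite{G}, and are proved here from scratch.

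\subsection{Contribution and outline}

We apply the exchange argument to the individual arms of the F-CAB problem. The point is that one quantity controls both the cost of a mistaken pull and the gap that limits the number of such pulls. If the algorithm misses an excellent arm, its mistakes cost more, but they are rarer by the square of the same factor. So we never have to show that good intervals are emptied. The discretized oracle, the four-term decomposition and the dyadic grouping are not needed either. Nor is the continuity of $m$, which the proofs of Lemmas 3, 4 and 12 of \cite{G} invoke although it is not among the assumptions.

Section \ref{sec:setup} sets out the assumptions. Section \ref{sec:ucbf} recalls the algorithm and states the results, and Section \ref{sec:disc} comments on them. Complete proofs are in the Appendix.

\section{Problem set-up}\label{sec:setup}

\subsection{Preliminary discussion}

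Let $1\le T<N$ and $p=T/N$. Write $\Phi$ for the set of arms pulled by the agent, and $\Phi^*$ for a set of $T$ arms with the largest means, ties being broken arbitrarily. The regret is
\[
R_T=\sum_{i\in\Phi^*}m(a_i)-\sum_{i\in\Phi}m(a_i).
\]
With $\lambda$ the Lebesgue measure on $[0,1]$, define the threshold and the centred reward function by
\[
M=\inf\{A:\lambda(m\ge A)<p\},\qquad g=m-M .
\]

\subsection{Assumptions on the covariates and the rewards}

The assumptions are those of \cite{G}.

\begin{hyp}\label{h:unif}
The covariates $a_1,\dots,a_N$ are independent and uniform on $[0,1]$.
\end{hyp}

\begin{hyp}[Weak Lipschitz condition]\label{h:lip}
For some $L>0$ and all $x,y\in[0,1]$,
\[
|g(x)-g(y)|\le\max\{|g(x)|,\,L|x-y|\}.
\]
\end{hyp}

\begin{hyp}[Margin condition]\label{h:margin}
For some $Q>0$ and all $\epsilon\in(0,1)$, we have $\lambda(|g|\le\epsilon)\le Q\epsilon$.
\end{hyp}

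The definition of $M$ gives $\lambda(g>0)\le p\le\lambda(g\ge0)$, and Assumption \ref{h:margin} gives $\lambda(g=0)=0$. Hence
\begin{equation}\label{eq:p}
\lambda(g>0)=p,\qquad\lambda(g<0)=1-p .
\end{equation}
In particular $0<M<1$, so $\sup|g|<1$. The margin inequality therefore holds for all $\epsilon>0$, since its left side already equals $1$ at some $\epsilon<1$.

\section{The UCBF algorithm and its regret}\label{sec:ucbf}

\subsection{Algorithm}

UCBF \cite{G} has two parameters, an integer $K\ge1$ and $\delta\in(0,1)$. Put $\ell=\log(T/\delta)$. The algorithm proceeds as follows, and stops after $T$ pulls.

\begin{enumerate}
\item Cut $[0,1]$ into intervals $I_1,\dots,I_K$ of length $1/K$, and let $N_k$ be the number of arms in $I_k$. An interval is \emph{alive} if $N_k\ge2$ and some arm in it has not yet been pulled.
\item Pull one arm in each alive interval.
\item At every later step, select an alive interval with the largest index $\widehat m_k(s)+\sqrt{\ell/(2s)}$, and pull an arm in it. Here $s$ is the number of pulls made so far in $I_k$, and $\widehat m_k(s)$ is their average reward.
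\end{enumerate}
Within an interval, the arm is always drawn uniformly among those not yet pulled. We write $n_k$ for the final number of pulls in $I_k$, and set
\[
h=\frac LK,\qquad m_k=K\int_{I_k}m(x)\,dx,\qquad b_k=\sup_{I_k}|g| .
\]

\subsection{Controlling the discretization}

We need two deterministic facts about $m$. The first implies that, with high probability, the boundary between $\Phi^*$ and the other arms lies within $h$ of the level $M$.

\begin{lem}\label{l:sep}
The set $U=\{g>h\}$ is empty or has measure at most $p-1/K$. The set $V=\{g<-h\}$ is empty or has measure at most $1-p-1/K$.
\end{lem}

The second says that, up to a factor $2$ and an error of order $h$, the mean of an interval is as far from $M$ as any value that $m$ takes on it.

\begin{lem}\label{l:osc}
If $g(x)\ge-h$ for some $x\in I_k$, then $m_k-M\ge b_k/2-3h$. If $g(x)\le h$ for some $x\in I_k$, then $M-m_k\ge b_k/2-3h$.
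\end{lem}

\subsection{Upper bound on the regret}

\begin{thm}\label{t:main}
Suppose that Assumptions \ref{h:unif}--\ref{h:margin} hold, and run UCBF with $K=\lfloor N^{1/3}\log(N)^{-2/3}\rfloor$ and $\delta=N^{-4/3}$. For every $1\le T<N$, with probability at least $1-8/N$,
\[
R_T\le(3456L^2Q+75Q+1)\,(T/p)^{1/3}\log(T/p)^{4/3}.
\]
\end{thm}

This contains Theorem 1 of \cite{G}, which assumes in addition that $K>p^{-1}\vee(1-p)^{-1}$ and allows a failure probability of $12/N$ or more.

\medskip
\noindent\emph{Outline of the proof.}
Let $I_{k^*}$ contain the best arm that is never pulled. A mistaken pull in $I_k$ costs at most $D_k=b_{k^*}+b_k$. By the two lemmas, $m_{k^*}-m_k\ge D_k/2-6h$. Only $O(LQ)$ intervals have $D_k=O(h)$, and each costs $O(hN/K)$ because it holds $O(N/K)$ arms. Any other interval competes with $I_{k^*}$, which never dies, so it costs $O(1+\ell/D_k)$. By the margin condition, these costs sum like a harmonic series.

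\section{Discussion}\label{sec:disc}

The proof uses the values of $K$ and $\delta$ only in its last step. For any $K\le N/2$ and $\delta\in(0,1)$, it gives the bound \eqref{eq:general} with the probability stated in Lemma \ref{l:event}. The first term of that bound is where the finite supply of arms helps. An interval close to the threshold can be pulled only $O(N/K)$ times, so the usual discretization cost of order $T/K$ is replaced by one of order $N/K^2$.

The lower bound and the multi-dimensional extension in \cite{G} are separate results, which we do not revisit.

\begin{thebibliography}{9}
\bibitem{ACF} P.~Auer, N.~Cesa-Bianchi and P.~Fischer. Finite-time analysis of the multiarmed bandit problem. \emph{Machine Learning} 47:235--256, 2002.
\bibitem{AOS} P.~Auer, R.~Ortner and C.~Szepesv\'ari. Improved rates for the stochastic continuum-armed bandit problem. \emph{COLT}, 2007.
\bibitem{G} S.~Gaucher. Finite continuum-armed bandits. \emph{NeurIPS}, 2020. arXiv:2010.12236.
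\bibitem{H} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.
\bibitem{RZ} P.~Rigollet and A.~Zeevi. Nonparametric bandits with covariates. \emph{COLT}, 2010. arXiv:1003.1630.
\bibitem{SLCLV} J.~Seznec, A.~Locatelli, A.~Carpentier, A.~Lazaric and M.~Valko. Rotting bandits are no harder than stochastic ones. \emph{AISTATS}, 2019. arXiv:1811.11043.
\bibitem{S} A.~Slivkins. Dynamic ad allocation: bandits with budgets. arXiv:1306.0155, 2013.
\end{thebibliography}

\appendix
\section*{Appendix}

Section \ref{a:thm} derives Theorem \ref{t:main} from the lemmas, and Section \ref{a:lem} proves the lemmas.

\section{Proof of Theorem \ref{t:main}}\label{a:thm}

We realize the random choices of UCBF by ordering the $N$ arms uniformly at random in advance, and pulling the arms of each interval in that order. Then $\widehat m_k(s)$ is defined for all $s\le N_k$, whether or not $s$ pulls are made in $I_k$.

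\begin{lem}\label{l:event}
Let $K\le N/2$. With probability at least $1-2(K+2)e^{-N/(2K^2)}-2K\delta$, the following all hold:
\begin{enumerate}
\item[(i)] $2\le N_k\le 3N/(2K)$ for every $k$;
\item[(ii)] $g(a_i)\ge-h$ for every $i\in\Phi^*$, and $g(a_i)\le h$ for every $i\notin\Phi^*$;
\item[(iii)] $|\widehat m_k(s)-m_k|\le\sqrt{\ell/(2s)}$ for every $k$ and every $1\le s\le N_k\wedge T$.
\end{enumerate}
\end{lem}

We work on this event, and assume that $\Phi\ne\Phi^*$, since otherwise $R_T=0$.

\subsection{Comparison with the best unpulled arm}

Let $j$ be an arm of $\Phi^*\setminus\Phi$ with the largest mean, and let $I_{k^*}$ be its interval. Let $\mathcal K$ be the set of $k$ such that $I_k$ contains an arm of $\Phi\setminus\Phi^*$, and put $D_k=b_{k^*}+b_k\le2$. The sets $\Phi^*\setminus\Phi$ and $\Phi\setminus\Phi^*$ have the same size, so
\begin{equation}\label{eq:exchange}
R_T\le\sum_{i\in\Phi\setminus\Phi^*}\big(g(a_j)-g(a_i)\big)\le\sum_{k\in\mathcal K}n_kD_k .
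\end{equation}
By (ii), the first part of Lemma \ref{l:osc} applies to $I_{k^*}$, and the second part applies to $I_k$ for each $k\in\mathcal K$. Adding the two inequalities gives
\begin{equation}\label{eq:gap}
m_{k^*}-m_k\ge D_k/2-6h\qquad(k\in\mathcal K).
\end{equation}

\subsection{Summing over the intervals}

An interval with $b_k\le\epsilon$ lies inside $\{|g|\le\epsilon\}$. The margin condition therefore gives
\begin{equation}\label{eq:count}
\#\{k:b_k\le\epsilon\}\le QK\epsilon\qquad(\epsilon>0).
\end{equation}
In particular, the $r$-th smallest of the numbers $b_k$ is at least $r/(QK)$, and so
\begin{equation}\label{eq:harm}
\sum_{k=1}^K\frac1{b_k}\le QK(1+\log K).
\end{equation}

\emph{Intervals $k\in\mathcal K$ with $D_k<24h$.} By \eqref{eq:count} there are at most $24LQ$ of them. By (i), each satisfies $n_kD_k\le\frac{3N}{2K}\cdot24h=36LN/K^2$.

\smallskip
\emph{Intervals $k\in\mathcal K$ with $D_k\ge24h$.} Here \eqref{eq:gap} gives $m_{k^*}-m_k\ge D_k/4$. Suppose that $n_k\ge2$, and consider the last pull in $I_k$. At that time $I_{k^*}$ is alive, by (i) and because $j$ is never pulled. So the index of $I_k$ is at least that of $I_{k^*}$, and (iii) yields
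\[
m_{k^*}\le m_k+2\sqrt{\frac{\ell}{2(n_k-1)}} .
\]
Hence $n_k\le1+32\ell/D_k^2$, which is also true if $n_k\le1$. It follows that $n_kD_k\le2+32\ell/b_k$.

\smallskip
Inserting the two cases into \eqref{eq:exchange} and using \eqref{eq:harm}, we obtain
\begin{equation}\label{eq:general}
R_T\le864L^2Q\,\frac N{K^2}+2K+32QK\ell\,(1+\log K).
\end{equation}

\subsection{Choice of the parameters}

The theorem is vacuous for $N\le8$, so let $N\ge9$. Put $\rho=N^{1/3}\log(N)^{4/3}$, and recall that $N=T/p$. Since $N^{1/3}\log(N)^{-2/3}\ge1$, rounding this number down loses at most a factor $2$. Thus
\[
\rho\le N/K^2\le4\rho,\qquad K\log(N)^2\le\rho,\qquad 1\le K\le N^{1/3}\le N/2 .
\]
Moreover $\ell\le\frac73\log N$, $1+\log K\le\log N$ and $2\le\log(N)^2$. So \eqref{eq:general} gives $R_T\le(3456L^2Q+1+75Q)\rho$.

Finally, $\rho=(N\log N)^{1/3}\log N\ge\frac83\log N$ for $N\ge9$, so $e^{-N/(2K^2)}\le N^{-4/3}$. The event of Lemma \ref{l:event} therefore fails with probability at most $(4K+4)N^{-4/3}\le8/N$. \qed

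\section{Proofs of the auxiliary lemmas}\label{a:lem}

\subsection{Proof of Lemma \ref{l:sep}}

Let $W=\{g<0\}$, which has measure $1-p>0$ by \eqref{eq:p}. If $x\in U$ and $y\in W$, then $g(x)-g(y)>g(x)>h$. Assumption \ref{h:lip} then forces $L|x-y|>h$. So $U$ is at distance at least $1/K$ from the closure $\overline W$.

Suppose that $U$ contains a point $u$, and let $w$ be a point of $\overline W$ nearest to $u$. Consider the open interval of length $1/K$ that starts at $w$ and extends towards $u$. It lies between $w$ and $u$, so it misses $W$. Its points are at distance less than $1/K$ from $w$, so it also misses $U$. Hence $\lambda(U)+(1-p)+1/K\le1$.

The claim on $V$ follows by replacing $g$ with $-g$ and $p$ with $1-p$. \qed

\subsection{Proof of Lemma \ref{l:osc}}

By symmetry it suffices to prove the first claim, and we show that $g\ge b_k/2-3h$ throughout $I_k$. For all $y,z\in I_k$, Assumption \ref{h:lip} gives
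\[
|g(y)-g(z)|\le\max\{|g(y)|,h\}.
\]
If $|g(y)|\le h$ for some $y\in I_k$, then $b_k\le2h$, so $g\ge-2h\ge b_k/2-3h$ on $I_k$.

Otherwise $g(x)>h$, and $|g(y)-g(z)|\le|g(y)|$ for all $y,z\in I_k$. Taking $y=x$ shows that $g\ge0$ on $I_k$. Then $g(z)\le2g(y)$ for all $y,z\in I_k$, so $g\ge b_k/2$ on $I_k$. \qed

\subsection{Proof of Lemma \ref{l:event}}

Hoeffding's inequality \cite{H} states that a sum $S$ of $n$ independent $[0,1]$-valued variables satisfies $\mathbb P(|S-\mathbb ES|\ge t)\le2e^{-2t^2/n}$ for all $t>0$.

Apply it to the number of arms in each of the $K+2$ sets $I_1,\dots,I_K,U,V$. Except with probability $2(K+2)e^{-N/(2K^2)}$, each of these numbers differs from its mean by less than $N/(2K)$. Since $N/(2K)\ge1$, this gives (i). By Lemma \ref{l:sep}, it also shows that $U$ holds at most $T$ arms and $V$ at most $N-T$. So the arms in $U$ are among the $T$ best and the arms in $V$ are among the $N-T$ worst, which is (ii).

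For (iii), condition on the random order and on the interval to which each arm belongs. The covariates in $I_k$ are then independent and uniform on $I_k$, so their rewards are independent with mean $m_k$.\footnote{As in \cite{G}, we read the model as saying that the law of $y_i$ depends on the covariates only through $a_i$. The bound is unchanged if only its mean is required to do so. Indeed, convexity gives $\mathbb E[e^{\theta y_i}\mid a_1,\dots,a_N]\le1+(e^\theta-1)m(a_i)$ for real $\theta$. A sum of $s$ rewards from $I_k$ thus has moment generating function at most $(1+(e^\theta-1)m_k)^s$, and this is the estimate from which Hoeffding's inequality is derived.}
By Hoeffding's inequality, each of the at most $KT$ inequalities in (iii) fails with conditional probability at most $2e^{-\ell}=2\delta/T$. A union bound completes the proof. \qed

\end{document}
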